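\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\UC}{\mathfrak{U}}
\newcommand{\LC}{\mathfrak{L}}
\newcommand{\UH}{\overline{H}}
\newcommand{\LH}{\underline{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Resolutivity for the porous medium equation]
{A short proof of resolutivity for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinnunen, Lindqvist and Lukkari proved that the upper and lower Perron
solutions of the porous medium equation agree for nonnegative continuous
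data in every bounded cylinder. We give a short proof, in which the
maximum principle for the Laplacian replaces penalization and energy
estimates.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem for the porous medium equation
\[
  \frac{\partial u}{\partial t}-\Delta u^m=0,\qquad m>1,
\]
need not have a solution that is continuous up to the boundary if the base
of the cylinder $\Omega_T=\Omega\times(0,T)$ is merely a bounded open set
in $\R^N$. Perron's method assigns two generalized solutions, $\UH_g$ and
$\LH_g$, to a boundary function $g$, and $g$ is called resolutive when
they agree. Kinnunen, Lindqvist and Lukkari \cite[Theorem~5.1]{KLL} showed
that every nonnegative continuous $g$ is resolutive, whatever $\Omega$ is.
This is the counterpart of Wiener's theorem \cite{WienerResol} for harmonic
functions. Our purpose is to give a simpler proof of their result, in the
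same generality. In particular, $g$ may vanish.

The proof in \cite{KLL} approximates $g$ by smooth functions and identifies
the Perron solutions with the solution taking its boundary values in
Sobolev's sense. It relies on a penalized equation from \cite{BLS}, on a
sign-changing variant of that equation, on an $L^2$ estimate for the time
derivative, and on an energy estimate for Poisson modifications. Later,
Bj\"orn, Bj\"orn, Gianazza and Siljander \cite[Theorem~11.2]{BBGS} obtained
resolutivity of positive data in certain finite unions of cylinders, as a
part of their theory of boundary regularity. For the $p$-parabolic
equation, Avelin and Parviainen \cite{AP} have recently proved resolutivity
in all bounded open subsets of $\R^{N+1}$, by means of obstacle problems
and energy estimates.

We quote only two classical facts about the equation, both of which also
underlie \cite{KLL}: the Dirichlet problem is solvable in smooth cylinders,
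and bounded families of solutions are locally equicontinuous. Everything
else, including the comparison principle, is proved below by integrating
the equation in time and applying the elliptic maximum principle. The
geometry of $\Omega$ enters through its torsion function $\psi$, the
smallest nonnegative solution of $-\Delta\psi=1$. We construct a
subsolution $u\le g$ with
\[
  \int_0^T(g^m-u^m)(x,t)\dif t\le\varepsilon+C\psi(x).
\]
Solving the equation once more, over a large smooth subset $U_j$ of
$\Omega$, improves the error $C\psi$ to $C(\psi-\psi_j)$, where $\psi_j$
increases to $\psi$. Hence neither the size of $C$ nor the behaviour of
$\psi$ at irregular boundary points matters. The boundary function is never
smoothed, and we need not know in advance that the Perron solutions are
continuous or solve the equation.

Several of the ideas are old. Exhaustion by regular sets is Wiener's
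\cite{WienerNotions}. Integration in time is the transformation of Baiocchi
and Duvaut \cite{Baiocchi,Duvaut}, and it also lies behind Ole\u\i nik's
test function, which is used in \cite{KLL}. Pasting lemmas are standard in
potential theory; for the present equation see \cite{BBGS}. Lehtel\"a and
Lukkari \cite[Lemma~3.7]{LL} obtain a barrier in a smooth cylinder by
pasting a local (sign-changing) solution to a constant, and our barriers
are built in a similar way. We do not know a reference for the proof of
Lemma~\ref{lem:max}, although the comparison principle that it yields is
well known, see \cite{BBGS,KLL,Vazquez}.

\section{Weak solutions and very weak solutions}

A \emph{cylinder} is a set $Q=U\times(t_1,t_2)$, where $U\subset\R^N$ is
bounded and open. It is \emph{regular} if $U$ has smooth boundary, and its
\emph{parabolic boundary} is
\[
  \partial_pQ=(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2]).
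\]
By a \emph{weak solution} we mean a continuous function $u\ge0$ such that
$\nabla u^m$ is locally square integrable and
\[
  \iint\Big(-u\frac{\partial\varphi}{\partial t}
  +\nabla u^m\cdot\nabla\varphi\Big)\dif x\dif t=0
\]
for every smooth $\varphi$ with compact support in the domain of $u$. The
two facts that we take from the literature are the following.

\begin{itemize}
\item[(E)] If $Q$ is a regular cylinder and $f\in C(\partial_pQ)$ is
  nonnegative, then there is a function $h\in C(\overline Q)$ which is a
  weak solution in $Q$ and equals $f$ on $\partial_pQ$.
\item[(C)] A uniformly bounded family of weak solutions in an open set is
  equicontinuous on each compact subset.
\end{itemize}
For (E) see \cite{DiBenedetto,Vazquez} and, for this formulation,
\cite[Theorem~2.4]{BBGS}. Property (C) is a consequence of the interior
H\"older estimate, see \cite{DF} or \cite[Chapter~7]{Vazquez}. Apart from
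these facts, we use the equation only in its time-integrated form.

\begin{definition}
A continuous function $u\ge0$ in $U\times(t_1,t_2)$ is a \emph{very weak
subsolution} if
\begin{equation}\label{eq:integrated}
  \Delta\int_s^tu^m(\cdot,\tau)\dif\tau\ge u(\cdot,t)-u(\cdot,s)
\end{equation}
in the sense of distributions in $U$, whenever $t_1<s<t<t_2$. For a
\emph{very weak supersolution} we require the opposite inequality, and for
a \emph{very weak solution} equality.
\end{definition}

Every weak solution is a very weak solution: take
$\varphi(x,\tau)=\eta(x)\theta(\tau)$, integrate by parts in $x$, and let
$\theta$ tend to the characteristic function of $(s,t)$. Clearly
\eqref{eq:integrated} is preserved under locally uniform convergence. It
extends to $s=t_1$ and $t=t_2$ if $u$ is continuous in the closed cylinder.

The next lemma is our basic tool. Recall that a continuous function with
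nonnegative distributional Laplacian is subharmonic.

\begin{lemma}\label{lem:max}
Let $Q=U\times(t_1,t_2)$ be any cylinder, and let $u,v\in C(\overline Q)$
be a very weak subsolution and a very weak supersolution, respectively.
Suppose that $w\in C^2(U)\cap C(\overline U)$ is nonnegative and
\begin{align*}
  -\Delta w&\ge(u-v)_+(\cdot,t_1)&&\text{in }U,\\
  w&\ge\int_{t_1}^{t_2}(u^m-v^m)_+(\cdot,\tau)\dif\tau
  &&\text{on }\partial U.
\end{align*}
Then
\[
  \int_s^t(u^m-v^m)(x,\tau)\dif\tau\le w(x)
\]
for all $x\in U$ and $t_1\le s\le t\le t_2$.
\end{lemma}

\begin{proof}
Suppose not, and let $U\subset B(0,R)$. For a small $\delta>0$ the function
\[
  \Phi(x,s,t)=\int_s^t(u^m-v^m)(x,\tau)\dif\tau-w(x)-\delta(R^2-|x|^2)
\]
has a positive maximum over $x\in\overline U$ and $t_1\le s\le t\le t_2$.
Let it be attained at $(x_0,s_0,t_0)$. The assumptions on $w$ force
$s_0<t_0$ and $x_0\in U$.

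Since $t_0$ can be decreased, we have $\partial_t\Phi\ge0$ at this point,
which means that $u\ge v$ at $(x_0,t_0)$. If $s_0>t_1$, then
$\partial_s\Phi=0$, which means that $u=v$ at $(x_0,s_0)$. Whether
$s_0>t_1$ or $s_0=t_1$, we conclude that
$(u-v)(x_0,s_0)\le-\Delta w(x_0)$. Now \eqref{eq:integrated} gives
\[
  \Delta\Phi(\cdot,s_0,t_0)
  \ge(u-v)(\cdot,t_0)-(u-v)(\cdot,s_0)-\Delta w+2N\delta.
\]
The right-hand side is continuous and at least $2N\delta$ at $x_0$, so it
is positive in a ball centred at $x_0$. In this ball $\Phi(\cdot,s_0,t_0)$
is subharmonic and attains its maximum at the centre. It is therefore
constant, which is impossible since its Laplacian is positive.
\end{proof}

\begin{theorem}[Comparison Principle]\label{thm:comparison}
Let $Q$ be any cylinder, and let $u,v\in C(\overline Q)$ be a very weak
subsolution and a very weak supersolution, respectively. If $u\le v$ on
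$\partial_pQ$, then $u\le v$ in $\overline Q$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:max} with $w=0$, divide by $t-s$, and let $s\to t$.
\end{proof}

In particular, the solution in (E) is unique and does not exceed $\max f$.
For weak solutions, (C) turns Lemma~\ref{lem:max} into a pointwise
estimate.

\begin{lemma}\label{lem:pointwise}
Let $O$ be an open neighbourhood of $z_0=(x_0,t_0)$ and let $L>0$. There is
a nondecreasing function $\sigma$, with $\sigma(\rho)\to0$ as $\rho\to0$,
such that
\[
  u^m(z_0)-v^m(z_0)\le\sigma(w(x_0))
\]
whenever $Q,u,v,w$ are as in Lemma~\ref{lem:max}, $O\subset Q$, and $u$
and $v$ are weak solutions bounded by $L$.
\end{lemma}

\begin{proof}
Fix $\tau_0>0$ with $\{x_0\}\times[t_0-\tau_0,t_0]\subset O$. By (C) there
is a bounded function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such
that
\[
  |h^m(x_0,t)-h^m(z_0)|\le\omega(\tau),\qquad 0\le t_0-t\le\tau\le\tau_0,
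\]
for every weak solution $h\le L$ in $O$. Lemma~\ref{lem:max} on the
interval $(t_0-\tau,t_0)$ gives
$u^m(z_0)-v^m(z_0)\le w(x_0)/\tau+2\omega(\tau)$. Thus we may take
$\sigma(\rho)=\inf_{0<\tau\le\tau_0}(\rho/\tau+2\omega(\tau))$.
\end{proof}

\section{Viscosity supersolutions and subsolutions}

From now on $\Omega\subset B(0,R)$ is an arbitrary nonempty open set and
$\Omega_T=\Omega\times(0,T)$. We keep the terminology of \cite{KLL}.

\begin{definition}
A lower semicontinuous function $u:\Omega_T\to[0,\infty]$, finite on a
dense set, is a \emph{viscosity supersolution} if for every cylinder
$Q\Subset\Omega_T$ and every weak solution $h\in C(\overline Q)$, the
inequality $h\le u$ on $\partial_pQ$ implies $h\le u$ in $Q$. An upper
semicontinuous function $u:\Omega_T\to[0,\infty)$ is a \emph{viscosity
subsolution} if, for the same $Q$ and $h$, the inequality $u\le h$ on
$\partial_pQ$ implies $u\le h$ in $Q$.
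\end{definition}

Nonnegative constants belong to both classes by
Theorem~\ref{thm:comparison}. Directly from the definition, viscosity
subsolutions are closed under finite maxima and viscosity supersolutions
under finite minima. We need just one further property.

\begin{lemma}\label{lem:pasting}
Let $u$ be a viscosity subsolution in $\Omega_T$ and let $Q\subset\Omega_T$
be a cylinder. Suppose that $h\in C(\overline Q\cap\Omega_T)$ is a very
weak solution in $Q$ and that $h\le u$ on $\partial_pQ\cap\Omega_T$. Then
\[
  \widetilde u=
  \begin{cases}
    \max\{u,h\}&\text{in }\overline Q\cap\Omega_T,\\
    u&\text{in }\Omega_T\setminus\overline Q
  \end{cases}
\]
is a viscosity subsolution. The same holds for viscosity supersolutions,
with $h\ge u$ on $\partial_pQ\cap\Omega_T$ and a minimum in place of the
maximum.
\end{lemma}

\begin{proof}
Since $\overline Q\cap\Omega_T$ is relatively closed, $\widetilde u$ is
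upper semicontinuous. Let $Q'\Subset\Omega_T$ be a cylinder and
$v\in C(\overline{Q'})$ a weak solution with $\widetilde u\le v$ on
$\partial_pQ'$. Then $u\le v$ in $Q'$, and it remains to show that $h\le v$
in $\overline Q\cap Q'$.

The set $Q\cap Q'$, if not empty, is a cylinder. A point of its parabolic
boundary below the final time lies either on $\partial_pQ'$, where
$h\le\widetilde u\le v$, or in $\partial_pQ\cap Q'$, where $h\le u\le v$.
By continuity, $h\le v$ on all of $\partial_p(Q\cap Q')$.
Theorem~\ref{thm:comparison} gives $h\le v$ in the closure of $Q\cap Q'$,
which contains $\overline Q\cap Q'$. For supersolutions, reverse the
inequalities.
\end{proof}

\section{Perron solutions}

Let $g:\partial_p\Omega_T\to[0,\infty)$ be continuous. We extend it to a
continuous function on $\R^{N+1}$ with $0\le g\le M$, where $M>0$.

\begin{definition}
The class $\UC_g$ is formed by the viscosity supersolutions $v$, and the
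class $\LC_g$ by the viscosity subsolutions $u$, for which
\[
  \liminf_{z\to\xi}v(z)\ge g(\xi),\quad\text{respectively}\quad
  \limsup_{z\to\xi}u(z)\le g(\xi),
\]
at every $\xi\in\partial_p\Omega_T$. The \emph{upper} and \emph{lower
Perron solutions} are
\[
  \UH_g=\inf_{v\in\UC_g}v\quad\text{and}\quad\LH_g=\sup_{u\in\LC_g}u.
\]
\end{definition}

Note that $M\in\UC_g$ and $0\in\LC_g$. One inequality between the Perron
solutions is already within reach.

\begin{proposition}\label{prop:order}
We have $\LH_g\le\UH_g$ at every point of $\Omega_T$.
\end{proposition}

\begin{proof}
Let $u\in\LC_g$ and $v\in\UC_g$. Fix $z_0\in\Omega_T$ and a neighbourhood
$O\Subset\Omega_T$ of $z_0$, and let $0<\varepsilon<1$. As
$\partial_p\Omega_T$ is compact, the inequalities
\[
  u\le g+\varepsilon\quad\text{and}\quad v\ge(g-\varepsilon)_+
\]
hold at all points of $\Omega_T$ within some positive distance of
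$\partial_p\Omega_T$. Hence they hold on the parabolic boundary of a
regular cylinder $Q$ with $O\subset Q\Subset\Omega_T$. Let $h_1$ and $h_2$
be the weak solutions in $Q$ with boundary values $g+\varepsilon$ and
$(g-\varepsilon)_+$. Then $u\le h_1$ and $v\ge h_2$ in $Q$. The pair
$h_1,h_2$ satisfies the assumptions of Lemma~\ref{lem:max} with
\[
  w(x)=T\kappa_\varepsilon+\varepsilon(R^2-|x|^2),\qquad
  \kappa_\varepsilon=\sup\big((g+\varepsilon)^m-(g-\varepsilon)_+^m\big),
\]
because $-\Delta w=2N\varepsilon\ge2\varepsilon$. By
Lemma~\ref{lem:pointwise} with $L=M+1$,
\[
  u^m(z_0)\le v^m(z_0)+\sigma(T\kappa_\varepsilon+\varepsilon R^2).
\]
Letting $\varepsilon\to0$ we obtain $u(z_0)\le v(z_0)$.
\end{proof}

\section{Resolutivity}

We now come to the theorem of Kinnunen, Lindqvist and Lukkari.

\begin{theorem}[Resolutivity]\label{thm:main}
Let $\Omega\subset\R^N$ be bounded and open. For every continuous
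$g:\partial_p\Omega_T\to[0,\infty)$ we have
\[
  \UH_g=\LH_g\quad\text{everywhere in }\Omega_T.
\]
\end{theorem}

We first construct the torsion function. Take smooth open sets
$U_0\Subset U_1\Subset\cdots$ with union $\Omega$. For $j\ge1$ choose
$\eta_j\in C_0^\infty(U_j)$ with $0\le\eta_j\le1$ and $\eta_j=1$ in
$U_{j-1}$, and let $\psi_j$ be the classical solution of
\[
  -\Delta\psi_j=\eta_j\quad\text{in }U_j,\qquad
  \psi_j=0\quad\text{on }\partial U_j.
\]
By the maximum principle, $0\le\psi_j\le\psi_{j+1}\le R^2-|x|^2$ in $U_j$.
The function $\psi_j+|x|^2/(2N)$ is harmonic in $U_{j-1}$, so Harnack's
convergence theorem yields a smooth function $\psi\ge0$ with
\begin{equation}\label{eq:torsion}
  \psi_j\nearrow\psi\quad\text{and}\quad-\Delta\psi=1\quad\text{in }\Omega.
\end{equation}

Next we construct barriers whose distance from $g$ is controlled by $\psi$.
They may jump at finitely many instants, so each barrier $u$ comes with a
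continuous function $f$ that can serve as boundary data.

\begin{lemma}\label{lem:barrier}
Let $\varepsilon>0$.
\begin{itemize}
\item[(i)] There are a viscosity subsolution $u$, a function
  $f\in C(\Omega\times[0,T])$ and a constant $C$ such that
  $0\le f\le u\le g$ in $\Omega_T$, $f(\cdot,0)=0$, and
  \begin{equation}\label{eq:barrier}
    \int_0^T|g^m-f^m|(x,t)\dif t\le\varepsilon+C\psi(x)
    \quad\text{for all }x\in\Omega.
  \end{equation}
\item[(ii)] There are a viscosity supersolution $u$, a function
  $f\in C(\Omega\times[0,T])$ and a constant $C$ such that
  $g\le u\le f\le M$ in $\Omega_T$, $f(\cdot,0)=M$, and
  \eqref{eq:barrier} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call a pair $(u,f)$ \emph{admissible} if it has all the properties in
(i) except possibly \eqref{eq:barrier}. Fix $0<\delta<T/2$ with
$2\delta(T+M^m)\le\varepsilon$, and put
$K=\overline\Omega\times[\delta,T-\delta]$. We claim that for each $z\in K$
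there are an open neighbourhood $V\subset\R^{N+1}$ of $z$, an admissible
pair $(u,f)$ and a constant $C$ with
\begin{equation}\label{eq:local}
  \int_0^T\mathbf 1_V\,(g^m-f^m-2\delta)_+\dif t\le C\psi
  \quad\text{in }\Omega.
\end{equation}
This suffices. Indeed, cover $K$ by finitely many such sets $V_i$, with
pairs $(u_i,f_i)$ and constants $C_i$. The pair $u=\max_iu_i$,
$f=\max_if_i$ is admissible, and
\[
  0\le g^m-f^m\le2\delta+\sum_i\mathbf 1_{V_i}(g^m-f_i^m-2\delta)_+
  \quad\text{in }\Omega\times[\delta,T-\delta].
\]
The remaining times contribute at most $2\delta M^m$ to the integral in
\eqref{eq:barrier}, which therefore holds with $C=\sum_iC_i$.

To prove the claim, let $z=(y,s)\in K$. If $g^m(z)<2\delta$, take $u=f=0$
and $V=\{g^m<2\delta\}$. Otherwise let $0<r<\delta$, $B=B(y,r)$,
$t_1=s-r$, and
\[
  P(x,t)=\lambda(t-t_1)(r^2-|x-y|^2),\qquad
  \lambda=\frac{g^m(z)-\delta}{r^3}>0.
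\]
On $\overline B\times[t_1,s]$ we have $0\le P\le P(z)=g^m(z)-\delta$. Fix
$r$ so small that $P<g^m$ on this set. Then fix $s<t_2<t_3<T$ such that
$P<g^m$ on $\overline B\times[t_1,t_3]$. There $P$ is concave in $x$ and
nondecreasing in $t$, so $P^{1/m}$ is a very weak supersolution.

Exhaust $D=\Omega\cap B$ by an increasing sequence of smooth open sets
$D_n\Subset D$. Let $h_n$ be the weak solution in $D_n\times(t_1,t_3)$ with
boundary values $P^{1/m}$. By Theorem~\ref{thm:comparison},
$h_n^m\le P\le M^m$. The function
\[
  W_n=\int_{t_1}^{t_2}(P-h_n^m)\dif t
\]
is continuous in $\overline{D_n}$ and vanishes on $\partial D_n$. By the
equality in \eqref{eq:integrated},
\[
  -\Delta W_n=N\lambda(t_2-t_1)^2+h_n(\cdot,t_2)\le N\lambda T^2+M=:C.
\]
Thus $W_n-C\psi$ is subharmonic in $D_n$ and nonpositive on
$\partial D_n$, whence $W_n\le C\psi$. By (C) and the Arzel\`a--Ascoli
theorem, a subsequence of $(h_n)$ converges locally uniformly in
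$D\times(t_1,t_3)$ to a very weak solution $h$. It satisfies
\begin{equation}\label{eq:limit}
  0\le h^m\le P\qquad\text{and}\qquad
  \int_{t_1}^{t_2}(P-h^m)\dif t\le C\psi\quad\text{in }D.
\end{equation}

Set $u=h$ in $D\times(t_1,t_2]$ and $u=0$ elsewhere in
$\Omega\times[0,T]$. Then $u\le g$. The function $P$ vanishes for $t=t_1$
and for $x\in\partial B$, and $\partial D\cap\Omega\subset\partial B$.
Hence \eqref{eq:limit} shows that the restriction of $u$ to
$\Omega\times[0,t_2]$ is continuous. Lemma~\ref{lem:pasting}, applied to
the subsolution $0$ and the cylinder $D\times(t_1,t_2)$, shows that $u$ is
a viscosity subsolution. Let $\chi:\R\to[0,1]$ be continuous, with $\chi=1$
near $s$ and $\chi(t_2)=0$, and put $f(x,t)=\chi(t)u(x,t)$. The pair
$(u,f)$ is admissible. Finally, let $V\subset B\times(t_1,t_2)$ be a
neighbourhood of $z$ in which $\chi=1$ and $g^m-2\delta<P$. In
$V\cap\Omega_T$ we have $(g^m-f^m-2\delta)_+\le P-h^m$, so
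\eqref{eq:local} follows from \eqref{eq:limit}.

(ii) We repeat the construction downwards from the level $M$. If
$M^m-g^m(z)<2\delta$, take $u=f=M$. Otherwise choose $P$ as above, with
$M^m-g^m$ in place of $g^m$. Then $\gamma=(M^m-P)^{1/m}$ is a very weak
subsolution, and the weak solutions $h_n$ with boundary values $\gamma$
satisfy $g\le\gamma\le h_n\le M$. For
$W_n=\int_{t_1}^{t_2}(h_n^m-\gamma^m)\dif t$ we have
\[
  -\Delta W_n=N\lambda(t_2-t_1)^2+M-h_n(\cdot,t_2)\le C,
\]
so again $W_n\le C\psi$. Extending the limit $h$ by $M$ gives a viscosity
supersolution $u$, and $f=\chi u+(1-\chi)M$ satisfies \eqref{eq:local} with
$f^m-g^m$ in place of $g^m-f^m$. We finish by taking minima over a finite
cover of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_j=U_j\times(0,T)$, and let $H_j$ be the weak solution in $Q_j$ with
boundary values $g$. Fix $z_0=(x_0,t_0)\in\Omega_T$ and a neighbourhood
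$O\Subset\Omega_T$ of $z_0$. In view of Proposition~\ref{prop:order}, it is
enough to prove that
\begin{equation}\label{eq:goal}
  \limsup_{j\to\infty}H_j(z_0)\le\LH_g(z_0)\quad\text{and}\quad
  \UH_g(z_0)\le\liminf_{j\to\infty}H_j(z_0).
\end{equation}

Given $\varepsilon>0$, take $u$, $f$ and $C$ from
Lemma~\ref{lem:barrier}(i). They do not depend on $j$, and we may assume
that $C\ge M$. Let $v_j$ be the weak solution in $Q_j$ with
\[
  v_j=\eta_jg\quad\text{on }\overline{U_j}\times\{0\},\qquad
  v_j=f\quad\text{on }\partial U_j\times[0,T].
\]
These data are continuous, since both parts vanish on
$\partial U_j\times\{0\}$. As $f\le u$, Lemma~\ref{lem:pasting} shows that
the function equal to $\max\{u,v_j\}$ in $\overline{U_j}\times(0,T)$ and to
$u$ elsewhere is a viscosity subsolution. It belongs to $\LC_g$, because
$u\le g$ and because $\overline{Q_j}$ meets $\partial_p\Omega_T$ only at
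$t=0$, where $v_j$ is continuous and $v_j\le g$. Consequently
\[
  v_j\le\LH_g\quad\text{in }Q_j.
\]

We compare $H_j$ with $v_j$ by means of the nonnegative function
\[
  w_j=\varepsilon+C(\psi-\psi_j).
\]
In $U_j$ we have
\[
  -\Delta w_j=C(1-\eta_j)\ge|H_j-v_j|(\cdot,0),
\]
and on $\partial U_j$, by \eqref{eq:barrier},
\[
  w_j=\varepsilon+C\psi\ge\int_0^T|H_j^m-v_j^m|\dif t.
\]
For all large $j$ we have $O\subset Q_j$ and, by \eqref{eq:torsion},
$w_j(x_0)\le2\varepsilon$. Lemma~\ref{lem:pointwise} with $L=M$ then gives
\[
  H_j(z_0)^m\le v_j(z_0)^m+\sigma(2\varepsilon)
  \le\LH_g(z_0)^m+\sigma(2\varepsilon).
\]
Letting $j\to\infty$ and then $\varepsilon\to0$ proves the first inequality
in \eqref{eq:goal}.

For the second one, take $u$, $f$ and $C\ge M$ from
Lemma~\ref{lem:barrier}(ii), and give $v_j$ the lateral values $f$ and the
initial values $\eta_jg+(1-\eta_j)M$. Pasting with a minimum produces a
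member of $\UC_g$, so that $v_j\ge\UH_g$ in $Q_j$. The two inequalities for
$w_j$ hold unchanged, and for large $j$ we obtain
\[
  \UH_g(z_0)^m\le v_j(z_0)^m\le H_j(z_0)^m+\sigma(2\varepsilon).
\]
This proves \eqref{eq:goal}.
\end{proof}

The argument also identifies the common value $H_g=\UH_g=\LH_g$ with the
generalized solution in Wiener's sense.

\begin{theorem}
The solutions $H_j$ converge to $H_g$ locally uniformly in $\Omega_T$, and
$H_g$ is a weak solution.
\end{theorem}

\begin{proof}
The convergence is pointwise by \eqref{eq:goal} and locally uniform by (C).
Hence $H_g$ is a very weak solution. By Theorem~\ref{thm:comparison}, in
each regular cylinder $Q\Subset\Omega_T$ it coincides with the weak
solution that (E) provides for the boundary values $H_g$.
\end{proof}

\begin{remark}
Beyond (E) and (C), we have used only that $s\mapsto s^m$ is an increasing
homeomorphism of $[0,\infty)$. The proof therefore applies to
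$\partial_tu=\Delta A(u)$ for every such homeomorphism $A$ for which (E)
and (C) hold. For these two properties in the case $A(s)=s^m$ with
$0<m\le1$, see \cite[Section~2]{BBGS} and the references there.
\end{remark}

\end{document}
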